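\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{model}[theorem]{Model}
\newtheorem{algo}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pE}{\tilde{\mathbb E}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\sn}[1]{\|#1\|_{\sim}}
\newcommand{\eps}{\varepsilon}
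\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Lin}{\mathrm{Lin}}
\DeclareMathOperator{\tr}{tr}

\title{List-Decodable Linear Regression in Polynomial Time\\ for Distributions in General Position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a polynomial-time algorithm for list-decodable linear regression that needs neither a sum-of-squares certificate of anti-concentration nor a tail bound.

The input is a sample in which an $\alpha$ fraction of the pairs $(x,y)$ satisfy $x\sim D$ and $y=\ip{x,\ell^*}$, and the others are arbitrary. The algorithm may also draw unlabeled samples from $D$. It returns $\lceil 1/\alpha\rceil$ vectors, one of them within distance $\eta$ of $\ell^*$, in time $d^{O(1/\alpha)}\poly\log(1/\tau\eta)$. Here $\tau$ is the scale at which $D$ is anti-concentrated. Every distribution that gives zero mass to hyperplanes has such a scale, and $\tau$ may be exponentially small. In particular, the word ``certifiably'' can be removed from the theorem of Karmalkar, Klivans and Kothari for all well-conditioned distributions with bounded one-dimensional marginal densities. The same guarantee holds for discrete distributions that are anti-concentrated for polynomials of degree $O(1/\alpha^2)$.

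We also show that the unlabeled samples are needed. Without them, statistical query algorithms have superpolynomial complexity even when $\alpha=0.9$.

The proof combines a real analogue of Sudan's interpolation step with a rounding argument that counts the connected components of a semialgebraic set.
\end{abstract}

\section{Introduction}

We study linear regression when only a small fraction $\alpha$ of the data is genuine. The regression vector is then not unique, and the goal is a short list containing a good approximation to it. This is the list-decodable model of \cite{BBV08,CSV17}.

Karmalkar, Klivans and Kothari \cite{KKK19} and Raghavendra and Yau \cite{RY20} gave the first efficient algorithms. The former also showed that, without a limit on running time, it suffices that the inlier distribution $D$ put mass less than $\alpha$ on each hyperplane through the origin, and that this threshold is sharp. Their efficient algorithm asks for much more. The anti-concentration of $D$ must have a sum-of-squares (SoS) proof of some degree $k$, and the running time is $(kd)^{O(k^2)}$. They verified this for Gaussians and for light-tailed spherically symmetric distributions. For Gaussians and accuracy $\eta$, the time is $(d/\alpha\eta)^{O(1/\alpha^8\eta^8)}$.

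Later algorithms also rely on certificates. The dependence on $\eta$ was improved in \cite{BK21,IK22}. Bakshi, Kothari, Rajendran, Tulsiani and Vijayaraghavan \cite{BKRTV24} constructed certificates for bounded anti-concentrated product distributions and for $\ell_p$ balls, which gives quasi-polynomial time in those cases. Moment bounds are now known to be certifiable for all subgaussian \cite{DHPT24} and all log-concave \cite{Sto26} distributions, but moment bounds do not imply anti-concentration. On the negative side, statistical query (SQ) algorithms have complexity $d^{\Omega(1/\sqrt\alpha)}$ already for Gaussian inliers with a little noise \cite{DKPPS21}.

For general covariates, algorithms are known when only labels are corrupted, at random positions, and $\alpha>1/2$ \cite{CKMY21,DPT21}. In particular, Diakonikolas, Park and Tzamos \cite{DPT21} recover $\ell^*$ exactly whenever $D$ gives zero mass to hyperplanes. We treat this class of distributions for every $\alpha>0$, with outliers in both covariates and labels.

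\paragraph{List decoding via interpolation and connectedness}
Our algorithm has the two phases of Sudan's decoder \cite{ALRS98,Sud97}. It first finds an equation $p_x(y)\approx0$, of low degree in $y$, that the inliers satisfy. It then extracts $\ell^*$ from that equation. The first phase uses a potential function related to radial isotropy \cite{Tyl87,For02,HM13,DPT21}, and a soft removal of high-leverage points in the spirit of \cite{Mar76,CLM15}. The second phase solves an SoS relaxation. Its analysis uses the Milnor--Thom bound \cite{Mil64} in place of a certificate, so that anti-concentration is only ever applied to an actual vector.

\subsection{Our Results}

We use the model of \cite{KKK19}. Throughout, $d\ge2$.

\begin{model}[Robust Linear Regression]\label{model}
Let $\|\ell^*\|\le1$. A sample $\cS$ from $\Lin_D(\alpha,\ell^*)$ consists of $n$ pairs in $\R^d\times\R$. A set $\cI$ of at least $\alpha n$ of them are \emph{inliers} $(x_i,\ip{x_i,\ell^*})$, with the $x_i$ drawn independently from $D$. An adversary who has seen the inliers chooses the other pairs.
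\end{model}

Our notion of anti-concentration is invariant under rescaling each point, so it places no restriction on the tails of $\|x\|$.

\begin{definition}[Anti-Concentration]
$D$ is \emph{$(\tau,\delta)$-anti-concentrated in degree $k$} if
\[
\Pr_{x\sim D}\big[\,|F(x)|\le\tau\|x\|^k\,\big]\le\delta
\]
for every homogeneous polynomial $F$ of degree $k$ with $\max_{\|x\|=1}|F(x)|=1$.
\end{definition}

For $k=1$ these polynomials are the functions $\ip{x,v}$ with $\|v\|=1$. Given $\alpha\in(0,1]$, put
\[
m=\lfloor1/\alpha\rfloor,\qquad \kappa=1-\frac1{\alpha(m+1)}>0,\qquad \delta_0=10^{-4}\,\kappa\,(14m)^{-(d+m+1)} .
\]
If $1/\alpha$ is an integer, then $\kappa=1/(m+1)$. We may always decrease $\alpha$ to $1/\lceil1/\alpha\rceil$ to be in this case.

\begin{theorem}[List-Decodable Regression]\label{thm:main}
Let $0<\tau,\eta\le1/2$. Suppose that $D$ is either
\begin{itemize}
\item[(A)] $(\tau,\delta_0)$-anti-concentrated in degree $1$, or
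\item[(B)] $(\tau,\kappa/20)$-anti-concentrated in degree $m(m+1)$.
\end{itemize}
There is an algorithm that, given a sample from $\Lin_D(\alpha,\ell^*)$ and independent unlabeled samples from $D$, outputs $m=\lfloor1/\alpha\rfloor$ vectors. With probability at least $0.99$, one of them satisfies $\|\ell-\ell^*\|<\eta$. The number of samples and the running time are
\[
d^{O(1/\alpha)}\cdot\poly\big(1/\kappa,\ \log(1/\tau\eta)\big).
\]
\end{theorem}

An even mixture of $m$ regressions has $m$ valid answers, so the list size is the natural limit. By compactness, every $D$ in \emph{general position}, meaning $\Pr[\ip{x,v}=0]=0$ for all $v\ne0$, satisfies (A) for some $\tau>0$. The running time depends only on the number of bits of $\tau$.

\begin{remark}[Additive Noise]\label{rem:noise}
The theorem still holds if each inlier label is changed adversarially by at most $\sigma\|x_i\|$, where $\log(1/\sigma)$ is a suitable quantity of the same form as the running time. We prove it in this form. The tolerated noise is far smaller than the noise considered in \cite{KKK19}.
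\end{remark}

\paragraph{Anti-concentrated distributions}
The hypothesis of the next corollary is the plain, uncertified anti-concentration of \cite{KKK19}, assumed at all scales.

\begin{corollary}[Bounded Marginal Densities]\label{cor:dens}
Suppose that $\E xx^\top$ has condition number at most $\chi$, and that $\Pr[|\ip{x,v}|\le\delta\sqrt{\E\ip{x,v}^2}]\le C\delta$ for all $v\neq0$ and $\delta>0$. Then, with unlabeled samples from $D$, a list of size $\lceil1/\alpha\rceil$ and error $\eta$ can be found in time $d^{O(1/\alpha)}\poly\log(C\chi/\eta)$.
\end{corollary}

This covers every centered log-concave distribution with $\chi\le2^{\poly(d)}$. It also covers $x^0+\rho g$, where $x^0$ is an \emph{arbitrary} random vector with $\E\|x^0\|^2\le1$, $g$ is an independent standard Gaussian, and $\rho$ is as small as $2^{-\poly(d)}$. Condition (B) gives a version for discrete data in which the allowed probability does not depend on $d$.

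\begin{corollary}[Discrete Distributions]\label{cor:disc}
Let $D$ be supported on integer vectors with entries of absolute value at most $2^b$. Suppose that $\Pr[F(x)=0]\le\kappa/20$ for every nonzero homogeneous $F$ of degree $m(m+1)$. Then the conclusion of Theorem~\ref{thm:main} holds in time $d^{O(1/\alpha^2)}\poly(b,1/\kappa,\log(1/\eta))$.
\end{corollary}

For example, let $\alpha=1/m$. By the Schwartz--Zippel lemma, the corollary applies to the uniform distribution on $\{0,\dots,q-1\}^d$ when $q\ge20m(m+1)^2$, and to its convolution with any bounded integer distribution. For $q=m\geq2$, no list of size less than $d$ works on this grid \cite{KKK19}.

\paragraph{The role of unlabeled samples}
The main theorem of \cite{KKK19} allows the algorithm to depend on $D$, but their algorithm does not use this freedom. Ours does. This costs nothing if the examples are i.i.d., all covariates come from $D$, and each label is correct with conditional probability at least $\alpha$. One then discards some labels and decreases $\alpha$ slightly. Mixed linear regression is an instance of this. When covariates are corrupted too, the extra access cannot be removed in the SQ model.

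\begin{theorem}[Informal version of Theorem~\ref{thm:lower}]\label{thm:lower-informal}
Let $\alpha=0.9$ and $\eta=0.1$, and let the unknown $D$ satisfy (A) with $\tau=2^{-O(d)}$. Without access to $D$, every SQ algorithm needs $d^{\Omega(\log d/(\log\log d)^3)}$ queries, inverse tolerance, or list size.
\end{theorem}

\paragraph{What remains open}
We do not reach the information-theoretic condition $\Pr[\ip{x,v}=0]<\alpha$. Condition (A) asks for a smaller probability, and (B) asks for a higher degree. For discrete $D$, neither is implied by certifiable anti-concentration. We do not know whether the information-theoretic condition suffices for polynomial time when $D$ can be sampled.

\section{Overview of our Technique}

\paragraph{Interpolation}
Let $\phi(y)$ be proportional to $(1,y,\dots,y^m)$. For each $x$ we keep a square matrix $T_x$, initially the identity. We want $T_x$ to nearly annihilate $\phi(\ip{x,\ell^*})$ without being tiny. A long row of $T_x$ is then a polynomial with a root near $\ip{x,\ell^*}$.

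Suppose that we shrink $T_x$ slightly in the direction $T_x\phi(\ip{x,\ell^*})$. For an inlier, this lowers $\ln\|T_x\phi(y)\|^2$ as fast as it lowers $\ln\det T_x^2$. For an outlier, it does not increase $\ln\|T_x\phi(y)\|^2$. We do not know this direction, but it is linear in the tensor powers of $\ell^*$. Hence an eigenvector computation finds an equally good one.

We stop counting progress once $\|T_x\phi(y)\|^2$ falls below a tiny $\lambda$. The total drop in $\E_D\ln\det T_x^2$ is then about $\alpha^{-1}\ln(1/\lambda)$ at most. Making $T_x$ as small as $\sqrt\lambda$ in all directions would cost $(m+1)\ln(1/\lambda)$, which is more. So a noticeable fraction of the $T_x$ keep a long row.

\paragraph{From predictions to a pseudo-distribution}
For these $x$ we now have $m$ numbers $a_1,\dots,a_m$, one of which is very close to $\ip{x,\ell^*}$. So $\ell^*$ nearly satisfies $\prod_j(\ip{x,\ell}-a_j)=0$. We sample polynomially many such equations, guess $\ip{x_0,\ell^*}$ at one further point $x_0$, and solve the SoS relaxation of degree $6m$.

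\paragraph{Rounding by connectedness}
The equations lie in a space of polynomial dimension. So the sampled ones imply the equations of most \emph{unsampled} points. The pairs $(x,a)$ whose equations are implied form a semialgebraic set of degree $O(m)$ in only $d+m$ variables. We restrict to pairs in which each root is either near $\ip{x,\ell^*}$ or clearly far from it. The resulting set has at most $(O(m))^{d+m}$ connected components.

The event that $\ip{x,\ell}$ is one of the near roots is represented by a polynomial that is idempotent modulo the equations. This polynomial varies continuously with $(x,a)$, and nearby commuting idempotents are equal. Our guess forces the event at $x_0$, and so it is forced on the whole component of $x_0$. That component typically has mass greater than $\delta_0$. Thus $\ip{x,\pE\ell-\ell^*}$ is tiny on a set of mass greater than $\delta_0$, and (A) shows that $\pE\ell$ is close to $\ell^*$.

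Under (B), a determinant argument first extends the predictions from $D$ to the whole unit sphere, where (A) holds.

\section{Preliminaries}

We count arithmetic operations on real numbers, and treat eigenvectors and roots of univariate polynomials as computable in polynomial time.

We divide each pair $(x,y)$ with $x\ne0$ by $\|x\|$ and clip $y$ to $[-1,1]$. We normalize unlabeled samples in the same way. This preserves (A) and (B). From now on $\|x\|\in\{0,1\}$ for all sample points, $|y|\le1$, and inliers satisfy $|y-\ip{x,\ell^*}|\le\sigma$.

Let $N=1+d+\dots+d^m$. Let $\cP$ be the space of polynomials of degree at most $m$ in $\ell\in\R^d$, so $\dim\cP\le N$. We identify polynomials with their vectors of monomial coefficients. The norm $\|\cdot\|_1$ of these vectors is submultiplicative. For $a\in\R^m$, write
\[
f_{x,a}(\ell)=\prod_{j=1}^m\big(\ip{x,\ell}-a_j\big)\in\cP .
\]

\subsection{Pseudo-distributions}

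A \emph{pseudo-expectation} is a linear functional $\pE$ on polynomials in $\ell$ of degree at most $6m$ such that $\pE1=1$, $\pE h^2\ge0$ for $\deg h\le3m$, and $\pE(1-\|\ell\|^2)h^2\ge0$ for $\deg h<3m$. Then $\sn h=(\pE h^2)^{1/2}$ is a seminorm on polynomials of degree at most $3m$. Multiplication by a coordinate $\ell_i$ does not increase it, so
\begin{equation}\label{eq:contract}
\sn{gh}\le\|g\|_1\sn h\qquad\text{whenever }\deg g+\deg h\le3m .
\end{equation}
Nonnegative univariate polynomials are sums of squares. Hence $\pE$ respects every inequality of degree at most $6m$ in a single variable $t=\ip{x,\ell}$ that is valid on all of $\R$.

\begin{fact}[\cite{dKV16}; see also \cite{GPS23}]\label{fact:sdp}
Given $g$ of degree at most $6m$ and $\eps>0$, one can find a pseudo-expectation with $\pE g\le\min_{\|\ell\|\le1}g(\ell)+\eps$ in time $\poly(d^m,\log(2+\|g\|_1/\eps))$.
\end{fact}

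The conditioning hypotheses of \cite{dKV16} hold here. All pseudo-moments lie in $[-1,1]$, and the uniform measure on the ball is a strictly feasible point with rational moments.

\subsection{Two counting bounds}

\begin{fact}[{\cite[Theorem 3]{Mil64}}]\label{fact:milnor}
A subset of $\R^k$ defined by polynomial inequalities $g_1\ge0,\dots,g_s\ge0$ with $\sum_i\deg g_i\le\Delta$ has at most $(\Delta+2)^k$ connected components.
\end{fact}

\begin{fact}[\cite{GJ95} and the VC inequality]\label{fact:vc}
Consider a family of $[0,1]$-valued functions described by $p$ real parameters and evaluated with $t$ arithmetic operations and comparisons. Its superlevel sets have VC dimension $O(pt)$. Hence, with probability at least $1-10^{-4}$, an i.i.d. sample of size at least $O(pt/\theta^2)$ estimates the means of all these functions to within $\theta$.
\end{fact}

\subsection{Two elementary lemmas}

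\begin{lemma}\label{lem:roots}
Let $p$ be a real univariate polynomial of degree at most $m$ with $\|p\|_2=1$. One can compute $a\in[-1,1]^m$ such that $\prod_j|t-a_j|\le4^m|p(t)|$ for all $t\in[-1,1]$.
\end{lemma}
\begin{proof}
Write $p(t)=c\prod_j(t-\zeta_j)$ with complex $\zeta_j$. Let $a_j$ be the point of $[-1,1]$ nearest to $\zeta_j$, and pad with zeros if $\deg p<m$. For $t\in[-1,1]$ we have $|t-a_j|\le\min(2,|t-\zeta_j|)$ and $1+|\zeta_j|\le2+|t-\zeta_j|$. Thus $|t-a_j|(1+|\zeta_j|)\le4|t-\zeta_j|$. Multiply over $j$ and use $1\le\|p\|_1\le|c|\prod_j(1+|\zeta_j|)$.
\end{proof}

\begin{lemma}\label{lem:span}
Let $M=2000N$, let $f_0,\dots,f_M\in\cP$ be i.i.d., and put $\cE=\{\sum_{i=1}^Mc_if_i:\|c\|_2\le1\}$. Then $\Pr[f_0\notin\cE]\le10^{-3}$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the orthogonal projector onto the row space of the matrix with columns $f_0,\dots,f_M$. Then $(1-\Pi_{ii})f_i=\sum_{j\ne i}\Pi_{ji}f_j$ and $\sum_{j\ne i}\Pi_{ji}^2=\Pi_{ii}(1-\Pi_{ii})$. So $\Pi_{00}\le1/2$ implies $f_0\in\cE$. Since $\tr\Pi\le N$, symmetry gives $\E\,\Pi_{00}\le N/(M+1)$. Apply Markov's inequality.
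\end{proof}

\section{Algorithm for List-Decodable Robust Regression}

In this section we prove Theorem~\ref{thm:main}. The two phases communicate through the following object.

\begin{definition}
An \emph{$\eps$-predictor} for $D$ is a set $V$ and a map $a\colon V\to[-1,1]^m$ such that
\[
D(V)\ge\kappa/8\qquad\text{and}\qquad \E_{x\sim D}\big[f_{x,a(x)}(\ell^*)^2\mid x\in V\big]\le\eps .
\]
\end{definition}

Given a predictor, we write $\mu$ for the law of $(x,a(x))$ conditioned on $x\in V$. We obtain up to $M+1$ samples from $\mu$ by rejection, giving up after $8000(M+1)/\kappa$ draws from $D$. This fails with probability at most $10^{-3}$.

\subsection{Learning a Predictor}

This step makes no assumption on $D$.

\begin{proposition}\label{prop:interp}
Let $0<\eps\le1/2$. Algorithm~\ref{alg:interp} uses $\poly(N,1/\kappa,\log(1/\eps))$ samples and time, and returns an $\eps$-predictor with probability at least $0.999$. The predictor can be evaluated within the same time bound. Label noise $\sigma\le\sqrt\lambda/m$ is allowed, with $\lambda$ as defined below.
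\end{proposition}

Set
\[
\Lambda=\frac{64N}\kappa,\qquad \theta=\frac{\alpha\kappa}{24\Lambda},\qquad \beta=\frac\theta3,\qquad \alpha'=\Big(1-\frac\kappa4\Big)\alpha,\qquad \lambda=\Big(\frac{\eps\alpha\kappa^2}{800(m+1)16^m}\Big)^{4/\kappa}.
\]
Let $\phi(t)=(1,t,\dots,t^m)/\sqrt{m+1}$. For $w=(w_0,\dots,w_m)\in\R^N$ with $w_j\in(\R^d)^{\otimes j}$, let $\Psi(x)w=(\ip{w_j,x^{\otimes j}})_{j=0}^m$. The matrix $\Psi(x)$ has operator norm at most $1$. The vector $w^*=((\ell^*)^{\otimes j})_{j=0}^m/\sqrt{m+1}$ satisfies
\[
\|w^*\|\le1,\qquad \Psi(x)w^*=\phi(\ip{x,\ell^*}).
\]
Let $\cU$ be an unlabeled sample of size $n$. We write $\E_\cS,\E_\cI,\E_\cU$ for empirical averages.

The algorithm maintains a map $x\mapsto T_x$ to invertible $(m+1)\times(m+1)$ matrices of operator norm at most $1$. Put $Z_x=T_x\Psi(x)$. For an $N\times N$ matrix $A\succ0$, define the weight $\omega_A(x)=1/(1+\tr(Z_xA^{-1}Z_x^\top))$. For all $x$ and $w$,
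\begin{equation}\label{eq:bounded}
\omega_A(x)\|Z_xw\|^2\le w^\top Aw .
\end{equation}

\begin{lemma}\label{lem:weights}
In polynomial time one can find $A\succ0$ such that
\[
A\preceq\lambda I+\Lambda\,\E_\cU[\omega_AZ_x^\top Z_x]\qquad\text{and}\qquad \E_\cU[1-\omega_A]\le2N/\Lambda .
\]
\end{lemma}
\begin{proof}
Let $A_0=\lambda I$ and $A_{j+1}=\lambda I+\Lambda\E_\cU[\omega_{A_j}Z_x^\top Z_x]$. This map is monotone in the semidefinite order, so $A_0\preceq A_1\preceq\dots\preceq(\lambda+\Lambda)I$. Stop at the first $j$ with $\tr(A_j^{-1}A_{j+1})\le2N$ and return $A=A_j$. Each earlier step at least doubles the determinant, so $j\le N\log_2(1+\Lambda/\lambda)$. The first claim says $A_j\preceq A_{j+1}$. For the second, $1-\omega_A=\omega_A\tr(Z_xA^{-1}Z_x^\top)$ gives $\Lambda\E_\cU[1-\omega_A]\le\tr(A_j^{-1}A_{j+1})$.
\end{proof}

\begin{mdframed}
\begin{algo}[Interpolation]\label{alg:interp}\mbox{}
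\begin{description}
\item[Given:] The labeled sample $\cS$ and the unlabeled sample $\cU$.
\item[Output:] A predictor $(V,a)$.
\item[Operation:] Start with $T_x=I$ for all $x$.
\begin{enumerate}
\item Compute $A$ by Lemma~\ref{lem:weights}, put $\omega=\omega_A$, and form the quadratic form
\[
Q(w)=\E_\cS\left[\omega(x)\frac{\ip{Z_xw,T_x\phi(y)}^2}{\lambda+\|T_x\phi(y)\|^2}\right]-\alpha'\,\E_\cU\big[\omega(x)\|Z_xw\|^2\big].
\]
\item If some $w$ has $w^\top Aw=1$ and $Q(w)>\theta$, put $z_x=Z_xw$, replace $T_x$ by $(I-\beta\,\omega(x)z_xz_x^\top)T_x$, and return to Step 1.
\item Otherwise, let $V$ be the set of $x$ for which $\omega(x)\ge1/2$ and the longest row of $T_x$ has squared norm at least $\lambda^{1-\kappa/4}$. Normalize that row, read it as a polynomial $p_x$, and obtain $a(x)$ from Lemma~\ref{lem:roots}.
\end{enumerate}
\end{description}
\end{algo}
\end{mdframed}

Step 2 is an eigenvalue problem. The map $T$ is stored as the list of the pairs $(A,w)$ used so far. By \eqref{eq:bounded}, each update keeps $T_x$ invertible and of norm at most $1$.

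\begin{lemma}\label{lem:potential}
The algorithm makes at most $R=3\theta^{-2}\ln(2/\lambda)$ updates. At the end, at least a $3\kappa/16$ fraction of $\cU$ lies in $V$.
\end{lemma}
\begin{proof}
Consider the potential
\[
\Phi=\E_\cS\ln\big(\lambda+\|T_x\phi(y)\|^2\big)+\alpha'\,\E_\cU\ln\big(1/\det T_x^2\big).
\]
Initially $\Phi\le\ln2$. The first term is always at least $\ln\lambda$, and the second is always nonnegative.

Fix an update and a pair $(x,y)$. Put $u=T_x\phi(y)$, $s=\omega\|z_x\|^2$ and $g=\omega\ip{z_x,u}^2/(\lambda+\|u\|^2)$, so that $0\le g\le s\le1$. The update lowers $\|u\|^2$ by at least $\beta(2-\beta)\omega\ip{z_x,u}^2$. So $\ln(\lambda+\|u\|^2)$ changes by at most $-2\beta g+\beta^2$. Also, $\ln(1/\det T_x^2)$ changes by $-2\ln(1-\beta s)\le2\beta s+2\beta^2$. Hence $\Phi$ changes by at most $-2\beta Q(w)+3\beta^2\le-\theta^2/3$. This proves the first claim.

It also shows that $\alpha'\E_\cU\ln(1/\det T_x^2)\le\ln(2/\lambda)\le(1+\kappa/4)\ln(1/\lambda)$ at the end. Recall that $\alpha(m+1)=1/(1-\kappa)$. By Markov's inequality, the fraction of $\cU$ with $\det T_x^2<\lambda^{(m+1)(1-\kappa/4)}$ is at most
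\[
\frac{(1-\kappa)(1+\kappa/4)}{(1-\kappa/4)^2}\le\Big(1-\frac\kappa2\Big)\Big(1+\frac\kappa4\Big)\le1-\frac\kappa4 .
\]
For all other points, Hadamard's inequality gives a row of the required length. By Lemma~\ref{lem:weights}, the fraction of $\cU$ with $\omega<1/2$ is at most $4N/\Lambda=\kappa/16$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:interp}]
Consider all states $(T,A)$ that can be described by at most $R$ updates. For each, take the indicator of $V$ and the functions $\omega(x)\|Z_xw\|^2$ with $w^\top Aw\le1$. These take values in $[0,1]$, and they have $\poly(N,R)$ parameters and evaluation time. By Fact~\ref{fact:vc}, for $n=\poly(N,R,1/\theta)$, with probability at least $0.999$ both $\cI$ and $\cU$ estimate all their means under $D$ to within $\theta$. This event is uniform over the states, so the adversary's choices do not affect it. We assume that it holds. Lemma~\ref{lem:potential} then gives $D(V)\ge3\kappa/16-\theta\ge\kappa/8$.

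In the final state, put $h(x)=\omega(x)\|Z_xw^*\|^2$, $H=\E_\cU h$ and $W=w^{*\top}Aw^*$. Lemma~\ref{lem:weights} gives $W\le\lambda+\Lambda H$. Both $\E_\cI h$ and $H$ are within $\theta W$ of $\E_Dh$.

For an inlier, $z=Z_xw^*$ and $u=T_x\phi(y)$ satisfy $\|z-u\|\le m\sigma\le\sqrt\lambda$. Therefore
\[
\|z\|^2-\frac{\ip{z,u}^2}{\lambda+\|u\|^2}=\min_{c\in\R}\big(\|z-cu\|^2+\lambda c^2\big)\le2\lambda .
\]
Outliers contribute nonnegative terms to $Q$. Since Step 2 found no vector,
\[
\theta W\ge Q(w^*)\ge\alpha(\E_\cI h-2\lambda)-\alpha'H\ge\frac{\alpha\kappa}4H-2\theta W-2\lambda .
\]
As $3\theta\Lambda=\alpha\kappa/8$, this gives $H\le24\lambda/(\alpha\kappa)$. Hence $\E_Dh\le H+\theta W\le49\lambda/(\alpha\kappa)$.

For $x\in V$ we have $h(x)\ge\lambda^{1-\kappa/4}p_x(\ip{x,\ell^*})^2/(2(m+1))$. By Lemma~\ref{lem:roots},
\[
\E\big[f_{x,a(x)}(\ell^*)^2\mid x\in V\big]\le16^m\cdot\frac8\kappa\cdot\frac{98(m+1)\lambda^{\kappa/4}}{\alpha\kappa}\le\eps .\qedhere
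\]
\end{proof}

\subsection{From a Predictor to a List}

Define
\[
r_k=2^{-k-2}\tau\eta\quad(0\le k\le m),\qquad K(r)=(10d/r)^{m^2},\qquad \gamma=K(r_m)^{-(2N+8)} .
\]

\begin{mdframed}
\begin{algo}[Rounding]\label{alg:round}\mbox{}
\begin{description}
\item[Given:] A predictor $(V,a)$ and fresh unlabeled samples.
\item[Output:] A list of $m$ vectors.
\item[Operation:]\mbox{}
\begin{enumerate}
\item Draw $(x_i,a^{(i)})\sim\mu$ for $i=0,\dots,M$, where $M=2000N$. Put $f_i=f_{x_i,a^{(i)}}$.
\item For each $j\in[m]$, apply Fact~\ref{fact:sdp} with accuracy $\gamma^2/2$ to
\[
g_j(\ell)=\big(\ip{x_0,\ell}-a^{(0)}_j\big)^2+\sum_{i=1}^Mf_i(\ell)^2 ,
\]
and add the vector $\pE\ell$ to the list.
\end{enumerate}
\end{description}
\end{algo}
\end{mdframed}

\begin{proposition}\label{prop:round}
Suppose that $D$ satisfies (A) and that $(V,a)$ is an $\eps$-predictor with $\eps\le(\gamma/2)^{2m}/(1000(M+1))$. With probability at least $0.996$, Algorithm~\ref{alg:round} outputs a vector at distance less than $\eta$ from $\ell^*$.
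\end{proposition}

The main step is to propagate the guess along a connected set. For a pair $(x,a)$, write $b_j=a_j-\ip{x,\ell^*}$.

\begin{lemma}[Propagation]\label{lem:prop}
Let $r_m\le r\le1$, let $\pE$ be a pseudo-expectation, and let $\cC$ be a connected subset of $\{\|x\|\le1\}\times[-1,1]^m$. Suppose that:
\begin{enumerate}
\item at every point of $\cC$, $\sn{f_{x,a}}\le\gamma$ and no $|b_j|$ lies in $(r,2r)$;
\item at some point of $\cC$, some $j$ has $|b_j|\le r$ and $\sn{\ip{x,\ell}-a_j}\le\gamma$.
\end{enumerate}
Then $|\ip{x,\pE\ell-\ell^*}|\le3r$ for all $(x,a)\in\cC$.
\end{lemma}

\begin{proof}
Write $K=K(r)$, so that $K\ge10$ and $\gamma\le K^{-(2N+8)}$. All polynomials below have degree at most $3m$, so \eqref{eq:contract} applies.

\emph{An approximate idempotent.} The set $J=\{j:|b_j|\le r\}$ is locally constant on $\cC$. So it is constant, and it is nonempty by assumption 2. Put
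\[
q_0(t)=\prod_{j\in J}(t-a_j),\qquad q_1(t)=\prod_{j\notin J}(t-a_j).
\]
Each root of $q_0$ is at distance at least $r$ from each root of $q_1$. So there are unique $P_0,P_1$ with
\[
P_0q_0+P_1q_1=1,\qquad \deg P_0<\deg q_1,\qquad \deg P_1<\deg q_0,
\]
where $P_0=0$ if $q_1=1$. Their coefficients solve an $m\times m$ Sylvester system. Its columns have norm at most $2^m$. Its determinant is the resultant, which is at least $r^{m^2}$ in absolute value. By Cramer's rule, the coefficients are continuous on $\cC$ and bounded by $(2/r)^{m^2}$.

Substitute $t=\ip{x,\ell}$, which has $\|t\|_1\le\sqrt d$. The product of $P_0$ or $P_1$ with any subset of the factors $t-a_j$ then has $\|\cdot\|_1$ norm at most $m(2/r)^{m^2}(2d)^m\le K$. So does any product of these factors alone.

Let $e=P_0q_0\in\cP$. It depends continuously on $(x,a)\in\cC$, and $\|e\|_1\le K$. Since $e-e^2=P_0P_1f_{x,a}$,
\begin{equation}\label{eq:idem}
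\sn{e-e^2}\le K^2\gamma .
\end{equation}
At the point given by assumption 2, $e$ is divisible by $t-a_j$. Hence $\sn e\le K\gamma$ there.

\emph{Nearby idempotents agree.} Let $e,e'$ come from two points of $\cC$, and suppose that $u=e-e'$ has $\|u\|_1\le1/2$. Expanding both sides verifies the identity
\[
u=u^3+(1+e-3e')(e-e^2)-(1+e'-3e)(e'-e'^2).
\]
By \eqref{eq:contract} and \eqref{eq:idem}, $\sn u\le\frac14\sn u+10K^3\gamma$. Therefore $\sn u\le14K^3\gamma$.

\emph{Chaining.} The polynomials $e$ form a connected subset of the $\|\cdot\|_1$ ball of radius $K$ in $\cP$. Take a maximal $1/4$-separated subset that contains the polynomial from assumption 2. By comparing volumes, it has at most $(1+8K)^N\le K^{2N}$ elements. The open balls of radius $1/4$ around these elements cover the connected set, so their intersection graph is connected. Thus every $e$ is reached from the initial one in at most $K^{2N}$ steps of length at most $1/2$. It follows that everywhere on $\cC$,
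\[
\sn e\le K\gamma+14K^{2N+3}\gamma\le K^{2N+5}\gamma .
\]

\emph{Conclusion.} From $q_0=q_0e+P_1f_{x,a}$ we get $\sn{q_0}\le K^{2N+7}\gamma\le1/K\le r^m$. Let $s=t-\ip{x,\ell^*}$. If $t$ is real and $|s|>2r$, each factor of $q_0(t)$ has absolute value at least $|s|-r\ge r$. So $q_0(t)^2\ge(|s|-r)r^{2m-1}$ in that case. Hence for all real $t$,
\[
\pm s\le2r+r^{1-2m}q_0(t)^2 .
\]
Applying $\pE$ to these two univariate inequalities gives $|\pE s|\le3r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:round}]
Let $\cE$ be as in Lemma~\ref{lem:span}, and let $\Sigma=\sum_{i=1}^Mf_if_i^\top$. Membership in $\cE$ is given by two quadratic inequalities, namely $\|(I-\Sigma\Sigma^+)f\|^2\le0$ and $f^\top\Sigma^+f\le1$. For $0\le k\le m$, let $Y_k\subseteq\R^{d+m}$ be the set of $(x,a)$ with
\[
\|x\|^2\le1,\qquad f_{x,a}\in\cE,\qquad a_j^2\le1\ \text{ and }\ (b_j^2-r_k^2)(b_j^2-4r_k^2)\ge0\quad\text{for all }j\in[m].
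\]
The coefficients of $f_{x,a}$ have degree $m$ in $(x,a)$. So the degrees of these inequalities sum to at most $10m+2$. Call the connected components of $Y_0,\dots,Y_m$ \emph{cells}. By Fact~\ref{fact:milnor}, their number is at most
\[
(m+1)(10m+4)^{d+m}\le B:=(14m)^{d+m+1}.
\]
The $m+1$ intervals $(r_k,2r_k)$ are disjoint, and there are only $m$ numbers $|b_j|$. So every pair $(x,a(x))$ with $f_{x,a(x)}\in\cE$ lies in some cell.

Each of the following four statements fails with probability at most $10^{-3}$.
\begin{enumerate}
\item The rejection sampling succeeds.
\item $\sum_{i=0}^Mf_i(\ell^*)^2\le(\gamma/2)^{2m}$. This is Markov's inequality.
\item $f_0\in\cE$. This is Lemma~\ref{lem:span}.
\item $(x_0,a^{(0)})$ lies in no cell of $\mu$-measure at most $1/(1000B)$. This is a union bound, since the cells are independent of $(x_0,a^{(0)})$.
\end{enumerate}
Assume all four. Then $(x_0,a^{(0)})$ lies in a cell $\cC\subseteq Y_k$ with $\mu(\cC)>1/(1000B)$.

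By statement 2, some $j$ has $|a^{(0)}_j-\ip{x_0,\ell^*}|\le\gamma/2\le r_k$, and then $g_j(\ell^*)\le\gamma^2/2$. The pseudo-expectation computed for this $j$ has $\pE g_j\le\gamma^2$. Thus $\sn{\ip{x_0,\ell}-a_j^{(0)}}\le\gamma$. By Cauchy--Schwarz, also $\sn f\le\gamma$ for every $f\in\cE$. Lemma~\ref{lem:prop} applies to $\cC$ with $r=r_k$ and gives
\[
\Pr_{x\sim D}\big[\,|\ip{x,\pE\ell-\ell^*}|\le3r_0\,\big]\ge D(V)\,\mu(\cC)>\frac\kappa{8000B}>\delta_0 .
\]
Since $3r_0<\tau\eta$, this contradicts (A) unless $\|\pE\ell-\ell^*\|<\eta$.
\end{proof}

\subsection{Extending a Predictor to the Sphere}

\begin{lemma}\label{lem:extend}
Suppose that $D$ satisfies (B). From an $\eps$-predictor for $D$, one can construct in polynomial time, with probability at least $0.996$, an $\eps'$-predictor for the uniform distribution on the unit sphere, where
\[
\eps'=16^m(m+2)\big(1000M\eps\, d^{m^2}/\tau\big)^{1/(m+1)} .
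\]
\end{lemma}
\begin{proof}
Draw $f_1,\dots,f_M$ as in Algorithm~\ref{alg:round}, and define $\cE$ and $\Sigma$ as before. Put $\eps_1=1000M\eps$. With probability at least $0.996$, the sampling succeeds, $\sum_if_i(\ell^*)^2\le\eps_1$, and $\mu\{f_{x,a}\in\cE\}\ge1/2$. The last statement follows from Lemma~\ref{lem:span} and Markov's inequality.

Let $G=(I+\Sigma/\eps_1)^{-1}$. Then $G\preceq I$, and $f^\top Gf\le\eps_1$ for $f\in\cE$. The vector $\psi$ of monomials of degree at most $m$, evaluated at $\ell^*$, satisfies $\psi^\top G^{-1}\psi=\|\psi\|^2+\sum_if_i(\ell^*)^2/\eps_1\le m+2$. By Cauchy--Schwarz,
\begin{equation}\label{eq:eval}
f(\ell^*)^2\le(m+2)f^\top Gf\qquad\text{for all }f\in\cP .
\end{equation}

Let $\Gamma(x)$ be the Gram matrix of $1,t,\dots,t^m\in\cP$ with respect to $G$, where $t=\ip{x,\ell}$. Its $(i,j)$ entry is homogeneous of degree $i+j$ in $x$. So $\det\Gamma(x)$ is zero or homogeneous of degree $m(m+1)$. Replacing $t^m$ by the monic polynomial $f_{x,a}$ does not change the determinant. Since $\|t^i\|_2^2\le d^i$, Hadamard's inequality gives $0\le\det\Gamma(x)\le\eps_1d^{m^2}$ whenever $f_{x,a(x)}\in\cE$.

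Such $x$ have $D$-measure at least $\kappa/16>\kappa/20$. By (B), $\det\Gamma(x)\le\eps_1d^{m^2}/\tau$ for \emph{every} unit vector $x$. Let $p_x$ be a unit eigenvector for the least eigenvalue of $\Gamma(x)$, read as a polynomial. By \eqref{eq:eval},
\[
p_x(\ip{x,\ell^*})^2\le(m+2)\big(\eps_1d^{m^2}/\tau\big)^{1/(m+1)} .
\]
Lemma~\ref{lem:roots} now gives the predictor, with $V$ the whole sphere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Remark~\ref{rem:noise}]
Under (A), run Algorithm~\ref{alg:interp} with the $\eps$ required by Proposition~\ref{prop:round}, and then run Algorithm~\ref{alg:round}.

Under (B), note that a uniform unit vector satisfies $\Pr[|\ip{x,v}|\le s]\le s\sqrt d$ for unit $v$. So the uniform distribution on the sphere satisfies (A) at scale $\delta_0/\sqrt d$. Choose $\eps$ so that the $\eps'$ of Lemma~\ref{lem:extend} meets the requirement of Proposition~\ref{prop:round} at that scale. Run Algorithm~\ref{alg:interp}, extend the predictor, and run Algorithm~\ref{alg:round} on the sphere.

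The failure probability is at most $0.009$. In both cases $\log(1/\eps)$ and $\log(1/\lambda)$ are $\poly(N,1/\kappa,\log(1/\tau\eta))$, and $N\le2d^m$. This gives the bounds on samples and time, with noise tolerance $\sigma=\sqrt\lambda/m$.
\end{proof}

\section{Anti-Concentrated Distributions}

We now verify the hypotheses of Theorem~\ref{thm:main} for the two corollaries. In this section and the next, $x$ is not normalized.

\begin{proof}[Proof of Corollary~\ref{cor:dens}]
Decrease $\alpha$ so that $1/\alpha$ is an integer. Then $\log(1/\delta_0)=O((d+m)\log(2m))$. Scale $D$ so that $I\preceq\E xx^\top\preceq\chi I$, and put $\delta=\delta_0/(C+1)$. For a unit vector $v$,
\[
\Pr[|\ip{x,v}|\le\delta]\le C\delta\qquad\text{and}\qquad\Pr[\|x\|^2>d\chi/\delta]\le\delta .
\]
Hence (A) holds with $\tau=\delta^{3/2}/\sqrt{d\chi}$.
\end{proof}

The second moment is used only to bound a quantile of $\|x\|$, and any polynomial tail would serve. So the same argument covers, for instance, vectors with independent Cauchy coordinates.

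\begin{proof}[Proof of Corollary~\ref{cor:disc}]
Let $k=m(m+1)$, and let $N_k\le d^k$ be the number of monomials of degree $k$. Suppose that (B) fails at scale $\tau$ for a polynomial $F$. The support points with $|F(x)|\le\tau\|x\|^k$ have mass greater than $\kappa/20$, so no nonzero homogeneous polynomial of degree $k$ vanishes on all of them. Thus $N_k$ of them give an invertible integer evaluation matrix with entries at most $2^{bk}$. By Cramer's rule, the coefficients of $F$ are at most $\tau(2^b\sqrt d)^kN_k!\,2^{bkN_k}$ in absolute value. Some coefficient is at least $1/N_k$, because $|F|$ reaches $1$ on the sphere. Hence (B) holds for some $\tau$ with $\log(1/\tau)=\poly(N_k,b)$.
\end{proof}

\section{A Lower Bound without Unlabeled Samples}

An SQ algorithm \cite{Kea98} accesses a distribution $P$ by submitting functions $q$ with values in $[-1,1]$. It receives $\E_Pq$ up to an adversarial error, called the tolerance. In Model~\ref{model}, $P$ is a mixture that gives weight $\alpha$ to the law of $(x,\ip{x,\ell^*})$ with $x\sim D$.

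Our algorithm uses labeled data only in this way. It needs only the first term of $Q$, and by \eqref{eq:bounded}, in the coordinates $A^{1/2}w$ the entries of that term are means of functions bounded by $1$. Tolerance $\theta/(10N)$ changes only the constants in the analysis. So the next theorem separates the problem with access to $D$ from the problem without it. Its proof adapts a known device from hardness results for agnostic learning \cite{KKMS08,Dan16}: a parity agrees with a low-degree polynomial on most of the cube.

\begin{theorem}\label{thm:lower}
For every large integer $s$ there are a dimension $d$ with $2^{\sqrt s}\le d\le2^{O(\sqrt s\log^{3/2}s)}$ and a distribution over noiseless instances with $\alpha=0.9$ such that the following hold. Each inlier distribution satisfies (A) with $\tau=2^{-O(d)}$. An SQ algorithm that makes at most $2^{s/4}$ queries of tolerance $2^{-s/4}$ and outputs at most $2^{s/4}$ vectors comes within $0.1$ of $\ell^*$ with probability $o(1)$.
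\end{theorem}

The bounds on $d$ give $s=\Omega(\log^2d/(\log\log d)^3)$, which yields Theorem~\ref{thm:lower-informal}.

\begin{proof}
\emph{Polynomials.} Let $\mathbb F$ be the field of size $2^s$. Fix a basis over $\mathbb F_2$, and let $[a]\in\{0,\dots,2^s-1\}$ be the integer whose bits are the coordinates of $a$. Let $g=(g_1,g_2)$ be uniform in $\mathbb F^2$, also viewed as a point of $\{\pm1\}^{2s}$. Put $F_a(g)=2^{-s}[g_1+ag_2]$.

Each of the $s$ bits of $F_a(g)$ is a parity, so it is a function of the sum of some coordinates of $g$. Let $k=\lceil\sqrt{4s\ln(200s)}\rceil$. By Hoeffding's inequality, all $s$ sums lie in $[-k,k]$ with probability at least $0.99$. Each sum takes at most $k+1$ values in that range. Lagrange interpolation gives a multilinear polynomial $p_a$ of degree at most $k$ that equals $F_a$ on this event and is bounded by $(k+1)(2s)^k$ on the cube. By Parseval's identity, the same bound holds for $\|p_a\|_2$. Put $L=2+(k+1)(2s)^k$.

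\emph{Instances.} Let $\psi(g)$ list the nonconstant multilinear monomials of degree at most $k$, followed by $s$ zeros. Let $d-2$ be its length. Then $d$ lies in the stated range. Put $\rho=1/(200L\sqrt d)$ and
\[
x=\big(1,\ \psi(g)+\rho\xi,\ \xi_0\big),
\]
where $\xi$ is uniform on $[-1,1]^{d-2}$, $\xi_0$ is uniform on $[0,1]$, and $g,\xi,\xi_0$ are independent.

Choose points $c_a$, for $a\in\mathbb F$, in the unit ball of $\R^s$ at pairwise distance at least $1/2$. They exist by a volume bound. Let $u_a$ list the nonconstant coefficients of $p_a$, followed by $Lc_a$. The secret is a uniform pair $(a,\nu)$ with $[a]<2^{s-7}$ and $\nu\in[0,0.01]$. Define
\[
\ell^*=\frac{\big(p_a(0)+\nu,\ u_a,\ 2^{-s}[a]\big)}{2L},\qquad h_a=F_a(g)+\rho\ip{\xi,u_a}+2^{-s}[a]\xi_0,\qquad y=\frac{(h_a+\nu)\bmod1}{2L}.
\]
Then $\|\ell^*\|\le1$, and vectors $\ell^*$ with different $a$ are at distance at least $1/4$.

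Let $G_a$ be the event that $p_a(g)=F_a(g)\in[0.01,0.96]$. It has probability at least $0.9$. Since $|\rho\ip{\xi,u_a}|\le0.01$, no reduction modulo $1$ occurs on $G_a$, and there $y=\ip{x,\ell^*}$. So the law of $(x,y)$ is a valid instance, where $D$ is the law of $x$ given $G_a$.

To check (A), condition on $g$. The last $d-1$ coordinates of $x$ are then independent with densities at most $1/\rho$. All coordinates are at most $2$ in absolute value. Let $v$ be a unit vector. If one of its last $d-1$ entries exceeds $1/(8d)$ in absolute value, then $\ip{x,v}$ has density at most $8d/\rho$. Otherwise $|\ip{x,v}|\ge1/2$ always. Hence (A) holds with $\tau=\delta_0\rho/(32d^{3/2})=2^{-O(d)}$.

\emph{Orthogonality.} For each integer $j\ne0$, we claim that the functions $e^{2\pi\mathrm ijh_a}$ are orthonormal. For $a\ne a'$, the expectation of $e^{2\pi\mathrm ij(h_a-h_{a'})}$ factors over $g$, $\xi$ and $\xi_0$. If $2^s\nmid j$, the factor for $g$ vanishes, because $F_a$ and $F_{a'}$ are independent and uniform on the multiples of $2^{-s}$ in $[0,1)$. If $2^s\mid j$, the factor for $\xi_0$ vanishes.

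\emph{Queries.} View a query as a function $q(x,z)$ of $z=2Ly\in\R/\mathbb Z$, with Fourier coefficients $\hat q_j(x)$ in $z$. Let $\Delta(a,\nu)=\E q(x,h_a+\nu)-\E\hat q_0(x)$. Parseval's identity in $\nu$ and Bessel's inequality give
\[
\sum_a\int_0^1\Delta(a,\nu)^2\,d\nu=\sum_{j\ne0}\sum_a\big|\E\,\hat q_j(x)e^{2\pi\mathrm ijh_a}\big|^2\le\sum_{j\neq0}\E|\hat q_j(x)|^2\le1 .
\]
For a random secret, $|\Delta|>2^{-s/4}$ therefore has probability at most $12800\cdot2^{-s/2}$.

Fix the algorithm's randomness, and answer each query with $\E\hat q_0(x)$. These answers do not depend on the secret, so neither do the queries or the output. By a union bound, all answers are within tolerance except with probability $12800\cdot2^{-s/4}$. Each output vector is within $0.1$ of $\ell^*$ for at most one value of $a$. So the list succeeds with probability at most $2^{s/4}/2^{s-7}$.
\end{proof}

\end{document}
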